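\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\depth}{depth}

\title[$(S_2)$-condition and accessible graphs]
{$(S_2)$-condition and accessible graphs: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lerda, Mascia, Rinaldo and Romeo proved that a graph $G$ is accessible whenever its
binomial edge ideal $J_G$ is $(S_2)$. We give a short proof that uses only the list of
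minimal primes of $J_G$ and textbook commutative algebra. For each non-empty cutset, a
single prime of height one in $S/J_G$ provides both the vertex to be removed and the
equality of heights needed for unmixedness.
\end{abstract}

\maketitle

\section*{Introduction}

The binomial edge ideal $J_G$ of a graph $G$ on $n$ vertices goes back to \cite{HHHKR} and
\cite{Oh}. It is an ideal of the coordinate ring $S$ of $2\times n$ matrices, with one
$2$-minor as a generator for each edge of $G$. A long series of works, among them
\cite{EHH}, \cite{RR}, \cite{BN}, \cite{BMS} and \cite{BMS2}, asks how to read the
Cohen-Macaulay property of $J_G$ from the graph. In the last of these, Bolognini, Macchia
and Strazzanti define accessible graphs and show that
\[
S/J_G \text{ Cohen-Macaulay} \implies G \text{ accessible}.
\]
The main theorem of Lerda, Mascia, Rinaldo and Romeo \cite[Theorem 2]{LMRR} reaches the
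same conclusion from a weaker hypothesis:
\begin{equation}\label{eq:main}
S/J_G \text{ satisfies Serre's condition } (S_2) \implies G \text{ accessible}. \tag{$*$}
\end{equation}
The converse of \eqref{eq:main} was obtained in \cite{BMRS}, and the recent preprint
\cite{BMS3} shows that accessibility even implies Cohen-Macaulayness. Both papers refer to
\cite{LMRR} for \eqref{eq:main}, and we know of no other proof of it.

Our purpose is to prove \eqref{eq:main} by elementary means, for every graph and over every
field. The argument in \cite{LMRR} passes to an initial ideal of $J_G$ by the theorem of
Conca and Varbaro on squarefree Gr\"obner degenerations \cite{CV}. It then determines the
facets of the corresponding simplicial complex and applies Terai's criterion \cite{Te} to a
link built from a smallest non-accessible cutset. The unmixedness of $J_G$, which is part
of the conclusion, is quoted there as a known consequence of $(S_2)$.

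We work in $S/J_G$ itself. Let $P_T$ be the minimal prime attached to a non-empty cutset
$T$, and consider the matrix with zeros in the columns indexed by $T$ and ones elsewhere. A
minimal prime $P_U$ vanishes at this matrix exactly when $U\subseteq T$. Condition $(S_2)$
then yields a prime $\qq$, of height one over $J_G$, that contains $P_T$ and some $P_U$
with $U\subsetneq T$. For $t\in T\setminus U$, the chain of primes
\[
P_U\subsetneq P_U+(x_t,y_t)\subseteq \qq
\]
must end in an equality, and this forces $U=T\setminus\{t\}$.

Several ideas come from earlier work. Lemma \ref{lem:depth} is a form of Hartshorne's
connectedness theorem \cite{Ha}; we include its short proof. Banerjee and
N\'u\~nez-Betancourt \cite[Proposition 3.10]{BN} separate $P_\emptyset$ from the other
minimal primes to show that $(S_2)$ fails for non-complete $2$-connected graphs. For
unmixed $J_G$, the pairs of minimal primes that meet in codimension one are determined in
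\cite[Theorem 5.2]{BMS}. The closest argument to ours is the proof of the Cohen-Macaulay
case \cite[Theorem 3.5]{BMS2}, where the idea of studying the sums $P_T+P_U$ with
$U\subsetneq T$ already appears. That proof reduces to connected graphs, describes these
sums explicitly, uses unmixedness to compute their dimension by counting connected
components, and concludes with the poset cohomology criterion of \`Alvarez Montaner
\cite{AM}. Lemma \ref{lem:depth} takes the place of the last step, and the chain above
makes the other three unnecessary. In particular, we obtain unmixedness from the argument
instead of feeding it in.

Section \ref{sec:prelim} fixes the notation and lists the facts that we quote. Section
\ref{sec:S2} contains the proof.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a finite simple graph on $[n]=\{1,\dots,n\}$, not necessarily connected. For
$T\subseteq[n]$, let $G\setminus T$ be the subgraph induced on $[n]\setminus T$, and let
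$c(T)$ be the number of its connected components. We call $T$ a \textit{cutset} if
$c(T\setminus\{t\})<c(T)$ for all $t\in T$, and we write $\CC(G)$ for the family of
cutsets. Note that $\emptyset\in\CC(G)$.

Fix a field $\KK$, and put $S=\KK[x_1,\dots,x_n,y_1,\dots,y_n]$ and
$f_{ij}=x_iy_j-x_jy_i$. The \textit{binomial edge ideal} of $G$ is
$J_G=(f_{ij}\mid \{i,j\}\in E(G))$. For $T\subseteq[n]$, put
\[
P_T=(x_t,y_t\mid t\in T)+(f_{ij}\mid i,j \text{ lie in the same component of } G\setminus T).
\]
The only result on binomial edge ideals that we use is their primary decomposition
\cite[Theorem 3.2 and Corollary 3.9]{HHHKR}, in the form recalled for arbitrary graphs in
\cite[Section 2]{BMS2}.

\begin{theorem}\label{theo:primes}
The ideal $J_G$ is radical, and its minimal primes are the ideals $P_T$ with
$T\in\CC(G)$.
\end{theorem}

The ideal $J_G$ is \textit{unmixed} if these primes all have the same height. The graph $G$
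is \textit{accessible} if $J_G$ is unmixed and every non-empty $T\in\CC(G)$ has an element
$t$ with $T\setminus\{t\}\in\CC(G)$.

A Noetherian ring $R$ satisfies \textit{Serre's condition} $(S_2)$ if
\[
\depth R_\qq\geq\min(2,\hgt\qq)\quad\text{for every prime } \qq \text{ of } R.
\]
We recall two standard facts (see \cite{Ma}).
\begin{enumerate}
\item[(a)] If $z$ is a nonzerodivisor of $R$ and $\qq$ is an associated prime of $R/(z)$,
then $\depth R_\qq=1$.
\item[(b)] If $\pp\subsetneq\qq$ are primes of the polynomial ring $S$ with no prime
strictly between them, then $\hgt\qq=\hgt\pp+1$.
\end{enumerate}

\section{Minimal primes of binomial edge ideals and
\texorpdfstring{$(S_2)$}{(S2)}-condition}\label{sec:S2}

We prove \eqref{eq:main} after two lemmas. The first is the only place where depth
enters.

\begin{lemma}\label{lem:depth}
Let $R$ be a reduced Noetherian ring with at least two minimal primes. Let $P$ be one of
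them, let $I$ be the intersection of the others, and let $\qq$ be a prime minimal over
$P+I$. Then $\depth R_\qq=1$. In particular, if $R$ satisfies $(S_2)$, then $\hgt\qq=1$.
\end{lemma}

\begin{proof}
By prime avoidance there is $a\in P$ lying in no other minimal prime. Take
$b\in I\setminus P$. Then $z=a+b$ lies in no minimal prime, so it is a nonzerodivisor. We
claim that
\[
(z):a=P+I.
\]
Since $P\cap I=0$, we have $Pa=Pz$ and $Ia=0$, which gives ``$\supseteq$''. Conversely, if
$ra=sz$, then $sb=(r-s)a\in I\cap P=0$. By the choice of $b$ and $a$, this gives $s\in P$
and $r-s\in I$, so $r\in P+I$.

By the claim, $R/(P+I)$ embeds in $R/(z)$. Hence $\qq$ is an associated prime of $R/(z)$,
and $\depth R_\qq=1$ by (a). Thus $\hgt\qq\geq1$, and $(S_2)$ rules out $\hgt\qq\geq 2$.
\end{proof}

For $A\subseteq[n]$, let $\mm_A\subset S$ be the maximal ideal of the point
\[
x_i=y_i=0\quad (i\in A),\qquad x_i=y_i=1\quad (i\notin A).
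\]

\begin{lemma}\label{lem:PU}
Let $U\in\CC(G)$.
\begin{enumerate}
\item For $A\subseteq[n]$, we have $P_U\subseteq\mm_A$ if and only if $U\subseteq A$.
\item For $t\in[n]\setminus U$, the ideal $P_U+(x_t,y_t)$ is prime and strictly contains
$P_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every $f_{ij}$ lies in $\mm_A$, while $x_u$ and $y_u$ do so exactly when $u\in A$.

(2) Let $\varphi\colon S\to S$ be the ring homomorphism that sets $x_t=y_t=0$. It sends
each of the listed generators of $P_U$ to itself or to $0$, so $\varphi(P_U)\subseteq P_U$.
Moreover, $f-\varphi(f)\in(x_t,y_t)$ for all $f\in S$. Hence
$P_U+(x_t,y_t)=\varphi^{-1}(P_U)$, which is prime. Finally, $x_t\notin P_U$ because
$x_t\notin\mm_U$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2]{LMRR}}]\label{theo:S2}
If $S/J_G$ satisfies $(S_2)$, then $G$ is accessible.
\end{theorem}

\begin{proof}
Let $T$ be a non-empty cutset, and let $I$ be the intersection of the primes $P_U$ with
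$U\in\CC(G)$, $U\neq T$. Since $I\subseteq P_\emptyset$, Lemma \ref{lem:PU}(1) gives
$P_T+I\subseteq\mm_T$. Choose a prime $\qq\subseteq\mm_T$ that is minimal over $P_T+I$. By
Theorem \ref{theo:primes}, Lemma \ref{lem:depth} applies to $S/J_G$, and so
\begin{equation}\label{eq:height}
\hgt(\qq/J_G)=1.
\end{equation}

As $\qq$ contains $I$, it contains $P_U$ for some cutset $U\neq T$. From
$P_U\subseteq\qq\subseteq\mm_T$ we get $U\subsetneq T$. Pick $t\in T\setminus U$. Then
$x_t,y_t\in P_T\subseteq\qq$, so by Lemma \ref{lem:PU}(2)
\[
P_U\subsetneq P_U+(x_t,y_t)\subseteq\qq
\]
is a chain of primes containing $J_G$. By \eqref{eq:height}, the second inclusion is an
equality. Therefore
\[
P_T\subseteq\qq=P_U+(x_t,y_t)\subseteq\mm_{U\cup\{t\}},
\]
and Lemma \ref{lem:PU}(1) gives $T\subseteq U\cup\{t\}$. Thus $T\setminus\{t\}=U$ is a
cutset.

Again by \eqref{eq:height}, both $P_T$ and $P_U$ are strictly contained in $\qq$ with no
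prime in between. By (b),
\[
\hgt P_T=\hgt\qq-1=\hgt P_{T\setminus\{t\}}.
\]
Induction on $|T|$ now shows that $\hgt P_T=\hgt P_\emptyset$ for every cutset $T$. Hence
$J_G$ is unmixed, and $G$ is accessible.
\end{proof}

When a cutset has no removable vertex, the proof points to a prime at which $(S_2)$ fails.
We illustrate this on a member of a family of graphs considered in \cite{LMRR}.

\begin{example}
Let $G$ be the union of the triangles $\{1,2,3\}$, $\{1,2,4\}$ and $\{1,2,5\}$. Its cutsets
are $\emptyset$ and $T=\{1,2\}$, and both minimal primes have height $4$. Here
$I=P_\emptyset$, and
\[
\qq=P_T+P_\emptyset=(x_1,y_1,x_2,y_2,f_{34},f_{35},f_{45})
\]
is a prime of height $6$. So $(S/J_G)_\qq$ has dimension $2$, while its depth is $1$ by
Lemma \ref{lem:depth}.
\end{example}

\begin{remark}
It matters that $\qq$ is chosen inside $\mm_T$. By \cite[Example 4.3]{BMS2}, there is a
non-accessible graph $G$ such that $J_G$ is unmixed and $\operatorname{Spec}(S/J_G)$ is
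connected in codimension one. Thus these two global consequences of $(S_2)$ do not suffice
for Theorem \ref{theo:S2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM} J. \`Alvarez Montaner, \emph{Local cohomology of binomial edge ideals and
their generic initial ideals}, Collect. Math. \textbf{71} (2020), 331--348.

\bibitem{BN} A. Banerjee, L. N\'u\~nez-Betancourt, \emph{Graph connectivity and binomial
edge ideals}, Proc. Amer. Math. Soc. \textbf{145} (2017), 487--499.

\bibitem{BMRS} D. Bolognini, A. Macchia, G. Rinaldo, F. Strazzanti, \emph{A combinatorial
characterization of $S_2$ binomial edge ideals}, European J. Combin. \textbf{126} (2025),
104123.

\bibitem{BMS} D. Bolognini, A. Macchia, F. Strazzanti, \emph{Binomial edge ideals of
bipartite graphs}, European J. Combin. \textbf{70} (2018), 1--25.

\bibitem{BMS2} D. Bolognini, A. Macchia, F. Strazzanti, \emph{Cohen-Macaulay binomial edge
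ideals and accessible graphs}, J. Algebraic Combin. \textbf{55} (2022), 1139--1170.

\bibitem{BMS3} D. Bolognini, A. Macchia, F. Strazzanti, \emph{A combinatorial
characterization of Cohen-Macaulay binomial edge ideals}, preprint (2026),
arXiv:2612.39710.

\bibitem{CV} A. Conca, M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent.
Math. \textbf{221} (2020), 713--730.

\bibitem{EHH} V. Ene, J. Herzog, T. Hibi, \emph{Cohen-Macaulay binomial edge ideals},
Nagoya Math. J. \textbf{204} (2011), 57--68.

\bibitem{Ha} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math.
\textbf{84} (1962), 497--508.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle, J. Rauh, \emph{Binomial
edge ideals and conditional independence statements}, Adv. Appl. Math. \textbf{45} (2010),
317--333.

\bibitem{LMRR} A. Lerda, C. Mascia, G. Rinaldo, F. Romeo, \emph{$(S_2)$-condition and
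Cohen-Macaulay binomial edge ideals}, J. Algebraic Combin. \textbf{57} (2023), 589--615;
arXiv:2107.04539.

\bibitem{Ma} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press,
1986.

\bibitem{Oh} M. Ohtani, \emph{Graphs and ideals generated by some $2$-minors}, Comm.
Algebra \textbf{39} (2011), 905--917.

\bibitem{RR} A. Rauf, G. Rinaldo, \emph{Construction of Cohen-Macaulay binomial edge
ideals}, Comm. Algebra \textbf{42} (2014), 238--252.

\bibitem{Te} N. Terai, \emph{Alexander duality in Stanley-Reisner rings}, in: Affine
Algebraic Geometry, Osaka University Press, 2007, 449--462.

\end{thebibliography}

\end{document}
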